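\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\renewcommand{\L}{\mathscr L}
\newcommand{\G}{\mathcal G}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\title{KPZ equation from open ASEP with arbitrary local reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
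We study open ASEP on an interval when the reservoir rates are arbitrary positive local functions of the configuration, already at leading order. We prove that the height function converges to the open KPZ equation if and only if both reservoirs have effective density $1/2$, and we identify the boundary parameters. This extends a theorem of Yang, in which the leading-order rate is the constant $1/4$. The main ingredient is that symmetric exclusion on the half-line, with any such reservoir, has a unique invariant measure and converges to it at a polynomial rate.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The \emph{open KPZ equation} is expected to describe height fluctuations for a wide class of weakly driven one-dimensional systems placed between two reservoirs; see \cite{C22}. We work with its Cole--Hopf solution $-\lambda^{-1}\log\bZ$. Here $\lambda\ne0$, and $\bZ$ is the mild solution on $[0,1]$ of
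\begin{equation}\label{she}
\partial_t\bZ=\tfrac12\partial_X^2\bZ-\lambda\bZ\xi,\qquad
\partial_X\bZ_{t,0}=-\lambda\mathbf A\bZ_{t,0},\qquad
\partial_X\bZ_{t,1}=-\lambda\mathbf B\bZ_{t,1},
\end{equation}
where $\xi$ is space-time white noise and $\mathbf A,\mathbf B\in\R$.

Corwin--Shen \cite{CS} and Parekh \cite{P} derived \eqref{she} from open ASEP under Liggett's condition. Gon\c calves--Perkowski--Simon \cite{GPS} treated parameters with a product invariant measure. The most general result known to us is that of Yang \cite{Y}. On $N$ sites, in units where particles jump at rate about $1/2$, it allows the end spins to flip at rate $\frac14+N^{-1/2}\fb(\eta)$ for any local function $\fb$. The constant $\frac14$ plays two roles there. It cancels the most singular boundary term in the equation for the exponentiated height, and it makes a product measure invariant at leading order.

\emph{We replace $\frac14$ by an arbitrary strictly positive local function $\fc(\eta)$.} We assume no reversibility, monotonicity or weak dependence. Each $\fc$ turns out to impose a well-defined density on the bulk, and Theorem \ref{main} says that \eqref{she} is the limit exactly when both densities equal $1/2$.

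There are two new difficulties. First, the boundary term is larger than in \cite{Y} by a factor $N^{1/2}$, so its linear response is needed in addition to its mean. Second, the reservoir is far from equilibrium, and it is not clear that it selects a density at all. A noisy majority rule, for instance, might sustain two phases. Following a question of Spohn, Erignoux--Landim--Xu \cite{ELX} studied such reservoirs for symmetric exclusion. They constructed the boundary density when the reservoir preserves degrees, is sped up, or depends weakly on the configuration; see also \cite{E}. Theorem \ref{erg} gives it for every positive $\fc$.

The proof rests on the noise that a positive reservoir injects. A spin at distance $x$ reaches the reservoir at a time spread over a window of length $x^2$, so it can be hidden among the random spins that the reservoir has emitted. Its influence is therefore $O(1/x)$, whatever the reservoir does. This bound is only borderline, and we turn it into mixing by two renewal arguments across scales.

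Several ideas come from elsewhere. The block coupling with restarts is adapted from work on chains with long memory \cite{JOP,BCJO}. Our gradient bound has the form of the asymptotic strong Feller estimate of \cite{HM}. The use of a corrector is in the tradition of \cite{KV}. The exponential transform and the martingale problem follow \cite{G,BG,CS,P,Y}.

\section{The model and results}
\subsection{The particle system}
Spins take the values $\pm1$, and $+1$ is a particle. Put $\e=N^{-1/2}$. Let $\eta^{x,x+1}$ be $\eta$ with two spins exchanged, and let $\eta^x$ be $\eta$ with one spin flipped. Define
\[
\nabla_xf=f(\eta^{x,x+1})-f(\eta),\quad \mathscr Sf=f(\eta^1)-f(\eta),\quad
\partial_xf=\tfrac12\eta_x\big(f(\eta)-f(\eta^x)\big),\quad H_x(\eta)=\sum_{y\le x}\eta_y .
\]
Fix $m\ge1$. A \emph{reservoir} is a sequence of functions of $\eta_1,\dots,\eta_m$ of the form
\[
\fc_N=\fc+\e\fb+o(\e),\qquad \fc>0 .
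\]
Given a left and a right reservoir, we consider the process on $\{\pm1\}^N$ with generator
\[
\L_Nf=\sum_{x=1}^{N-1}\Big(\tfrac12+\tfrac{\lambda\e}4(\eta_{x+1}-\eta_x)\Big)\nabla_xf+\fc_N^{\rm l}(\eta)\,\mathscr Sf+\fc_N^{\rm r}(\check\eta)\big(f(\eta^N)-f(\eta)\big),
\]
where $\check\eta_x=-\eta_{N+1-x}$. The model of \cite{Y} is $N^2\L_N$ with $\fc^{\rm l}=\fc^{\rm r}=\frac14$.

The height $h_{t,0}$ increases by $2\e$ at each removal at site $1$ and decreases by $2\e$ at each creation there. We set $h_{t,x}=h_{t,0}+\e H_x(\eta_t)$ for $0\le x\le N$. G\"artner's transform is
\[
Z_{t,x}=\exp(-\theta h_{t,x}/\e+\nu t),\qquad \theta=\operatorname{artanh}(\lambda\e),\quad \mathsf D=\tfrac12\sqrt{1-\lambda^2\e^2},\quad \nu=1-2\mathsf D .
\]
We write $\bZ^N_{t,X}=Z_{N^2t,NX}$, interpolated linearly in $X$.

\subsection{The half-line process}
The leading-order dynamics near a reservoir lives on $\Omega=\{\pm1\}^{\{1,2,\dots\}}$ and has generator
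\[
\L=\tfrac12\sum_{x\ge1}\nabla_x+\fc\,\mathscr S .
\]
Let $P_t$ be its semigroup, and let $\fj=-2\eta_1\fc$ be the rate at which spin is injected.

\begin{theorem}\label{erg}
For every local $\fc>0$, the half-line process has a unique invariant probability measure $\mu$. There is $a\in(0,\frac12]$ such that $\|P_tf-\mu(f)\|\le C_f(1+t)^{-a}$ for every local $f$.
\end{theorem}

Here $\|\cdot\|$ is the supremum norm. Put $\sigma(\fc)=\mu(\eta_1)$. We call $\fc$ \emph{balanced} if $\sigma(\fc)=0$, which means particle density $1/2$. Let $\Omega_+$ be the set of configurations with finitely many negative spins.

\begin{prop}\label{corr}
There are $\kappa\in\R$ and $w:\Omega_+\to\R$, with $w(+,+,\dots)=0$, such that
\[
\L w=\sigma(\fc)-\eta_1-\kappa\fj,\qquad \|\partial_xw\|\le Cx^{-9/10},\qquad\|\nabla_xw\|\le Cx^{-19/10}.
\]
Each $\partial_xw$, and hence each $\nabla_xw$ and $\mathscr Sw$, extends continuously to $\Omega$.
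\end{prop}

Fix such a pair. Along any half-line trajectory, we define $w(\eta_t)-w(\eta_0)$ as the absolutely convergent sum of the jumps $\nabla_xw$ and $\mathscr Sw$. Set
\begin{align}
\fg&=\fb\,(\mathscr Sw-2\kappa\eta_1)+\lambda\Big(\tfrac{\kappa-1}2+2\kappa\fc+\fj\,\mathscr Sw+\tfrac14\sum_{x\ge1}(\eta_{x+1}-\eta_x)\nabla_xw\Big),\notag\\
\mathscr A(\fc,\fb)&=\mu(\fg)+\lambda\lim_{j\to\infty}2^{-j}\int_0^{2^j}\E_\mu\big[(w(\eta_t)-w(\eta_0))\,\fj(\eta_t)\big]\,dt .\label{defA}
\end{align}
The limit exists by Lemma \ref{avg}.

\subsection{The main theorem}
\begin{theorem}\label{main}
Take any two reservoirs. Suppose that $\bZ^N_{0,\cdot}$ converges in law in $\mathscr C([0,1])$ to some $\bZ_{0,\cdot}$.
\begin{enumerate}
\item If $\fc^{\rm l}$ and $\fc^{\rm r}$ are balanced, then $\bZ^N$ converges in law in $\mathscr D([0,1],\mathscr C([0,1]))$ to the solution of \eqref{she} with initial data $\bZ_{0,\cdot}$ and
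\[
\mathbf A=\mathscr A(\fc^{\rm l},\fb^{\rm l}),\qquad \mathbf B=-\mathscr A(\fc^{\rm r},\fb^{\rm r}).
\]
\item If one of them is not balanced and $\bZ_{0,\cdot}$ is strictly positive, then no subsequence of $\bZ^N$ converges in law in that space.
\end{enumerate}
\end{theorem}

Unlike \cite[Theorem 2.1]{Y}, this requires no moment or H\"older bounds on the initial data.

\begin{remark}
By uniqueness of $\mu$, a rate $\fc$ is balanced if $\fc(-\eta)=\fc(\eta)$, or if $\fc$ does not depend on $\eta_1$. In general, balance is a single scalar condition. Uniqueness makes $\sigma$ continuous in $\fc$, and $\mu(\fj)=0$ by Lemma \ref{slow}. Hence any $\fc$ becomes balanced when its creation rates are multiplied by a suitable constant.
\end{remark}

\begin{remark}
If $\fc\equiv r$, then $\mu$ is the uniform product measure, and we can take $w=0$ and $\kappa=1/(2r)$. Thus $\mathscr A=\lambda(\frac12+\frac1{4r})-r^{-1}\mu(\eta_1\fb)$. For $r=\frac14$ this is the value that centers $\mathfrak f_{\rm left}$ in \cite[Lemma 3.4]{Y}. Our normalization is asymptotic to $\exp\{-\lambda h+(\frac{\lambda^2}2N-\frac{\lambda^4}{24})t\}$. The opposite sign of $\lambda^4/24$, printed in \cite{Y}, would multiply the limit by $e^{\lambda^4t/12}$.
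\end{remark}

\begin{remark}
Theorem \ref{erg} fails without positivity: for $\fc=\one_{\eta_1\ne\eta_2}$, both constant configurations are absorbing. We do not treat the half-space KPZ equation or the stationary measures considered in \cite{Y}.
\end{remark}

\subsection{Outline}
Sections \ref{s:evol} and \ref{s:tight} deduce Theorem \ref{main} from Theorem \ref{erg} and Proposition \ref{corr}. Section \ref{s:prelim} contains the gradient estimates for $P_t$. We prove Theorem \ref{erg} in Section \ref{s:erg} and Proposition \ref{corr} in Section \ref{s:corr}. Random walk bounds are collected in the appendix.

\subsection{Notation}
Constants $c,C>0$ may depend on the reservoirs and on $\lambda$, but never on the initial configuration. We write $\|\cdot\|_p$ for $L^p(\P)$ norms and $\osc f=\sup f-\inf f$. Real cutoffs for sites are rounded down. A function on $\Omega$ or $\Omega_+$ is evaluated at $\eta\in\{\pm1\}^N$ by appending positive spins. For two configurations, put $d_x=|H_x(\eta)-H_x(\eta')|$. If they agree beyond $n$, then
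\begin{equation}\label{interp}
|f(\eta)-f(\eta')|\le\tfrac12\sum_{x<n}\|\nabla_xf\|\,d_x+\|\partial_nf\|\,d_n .
\end{equation}
To see this, move the heights on $\{0,\dots,n\}$ up to their pointwise maximum and then down again, changing one height by $2$ at each step.

\section{Evolution equation for $Z$}\label{s:evol}
Let $\Delta$ be the Neumann Laplacian on $\{0,\dots,N\}$. Checking the four values of $(\eta_x,\eta_{x+1})$ gives G\"artner's identity \cite{G,BG}: for $1\le x\le N-1$,
\begin{equation}\label{bulk}
dZ_{t,x}=\mathsf D\Delta Z_{t,x}\,dt+dM_{t,x},\qquad
\tfrac d{dt}\langle M_x\rangle_t=\lambda^2\e^2\big(1-\eta_x\eta_{x+1}+O(\e)\big)Z_{t,x}^2 .
\end{equation}
These martingales are orthogonal and have jumps $O(\e Z_{t,x})$. The map $\eta\mapsto\check\eta$, $h_x\mapsto h_{N-x}$ preserves the bulk dynamics and exchanges the reservoirs. It therefore suffices to study the left end, and we drop the superscript $\rm l$.

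\begin{lemma}\label{slow}
For the half-line process and $t\ge1$, and for the process on $N$ sites and $1\le t\le N$,
\[
\sup_x\E|H_x(\eta_t)-H_x(\eta_0)|\le C\sqrt t,\qquad\Big|\E\int_0^t\fj(\eta_s)\,ds\Big|\le C\sqrt t .
\]
\end{lemma}
\begin{proof}
Let $\psi(y)=\min\{1,(y-1)/\sqrt t,(x-y)/\sqrt t\}^+$. The sum $\sum_y\psi(y)\eta_y$ differs from $H_x$ by $O(\sqrt t)$. Its drift is $O(t^{-1/2}+\e)$, and its bracket grows at rate $O(t^{-1/2})$. This gives the first bound. For the second, take $\psi(y)=(1-(y-1)/\sqrt t)^+$. The sum is now $O(\sqrt t)$, and its drift is $\fj+O(t^{-1/2}+\e)$.
\end{proof}

On $N$ sites we have $\|w\|\le CN^{1/10}$. For $t\le N$, Lemma \ref{slow} and \eqref{interp} also give
\begin{equation}\label{winc}
\E|w(\eta_t)-w(\eta_0)|\le C\sum_xx^{-19/10}\big(x\wedge\sqrt{1+t}\big)+C\le C(1+t)^{1/20}.
\end{equation}
The corrector removes the singular boundary term.

\begin{lemma}\label{first}
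Let $Y=\frac12Z_{t,0}(\kappa+\theta w)$ and $g_N=\fg+\lambda\fj w$. Uniformly in the configuration,
\[
(\partial_t+\L_N)Y=\mathsf D\Delta Z_{t,0}+\tfrac12\theta\sigma(\fc)Z_{t,0}+\tfrac12\lambda\e^2\big(g_N+o(1)\big)Z_{t,0}.
\]
\end{lemma}
\begin{proof}
A flip at site $1$ multiplies $Z_{t,0}$ by $e^{-2\theta\eta_1}$. The contribution of these flips to $2\L_NY/Z_{t,0}$ is
\begin{multline*}
\fc_N\big[(e^{-2\theta\eta_1}-1)(\kappa+\theta w+\theta\mathscr Sw)+\theta\mathscr Sw\big]\\
=\theta(\kappa\fj+\fc\mathscr Sw)+\lambda\e^2\fb(\mathscr Sw-2\kappa\eta_1)+\lambda^2\e^2\big(2\kappa\fc+\fj w+\fj\mathscr Sw\big)+o(\e^2).
\end{multline*}
Exchanges contribute $\frac\theta2\sum_x\nabla_xw+\frac14\lambda^2\e^2\sum_x(\eta_{x+1}-\eta_x)\nabla_xw+o(\e^2)$. The time derivative contributes $\frac12\lambda^2\e^2\kappa+o(\e^2)$. The right reservoir and the missing bond $(N,N+1)$ contribute $O(\e N^{-9/10})=o(\e^2)$. The terms of order $\theta$ add up to $\theta(\L w+\kappa\fj)=\theta(\sigma(\fc)-\eta_1)$. Finally, subtract $2\mathsf D\Delta Z_{t,0}/Z_{t,0}=-\theta\eta_1+\frac12\lambda^2\e^2+o(\e^2)$.
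\end{proof}

The function $g_N$ need not be bounded uniformly in $N$, but it averages over short times. Let $P^N_t=e^{t\L_N}$, and let $T$ be the largest power of $2$ below $N^{1/4}$.

\begin{lemma}\label{avg}
The limit in \eqref{defA} exists, and $\big\|T^{-1}\int_0^TP^N_tg_N\,dt-\mathscr A(\fc,\fb)\big\|\to0$.
\end{lemma}
\begin{proof}
If $f$ is continuous on $\Omega$, then $P^N_sf\to P_sf$ uniformly for fixed $s$. Writing $P^N_t=P^N_{t-s}P^N_s$ and using Theorem \ref{erg}, we get
\begin{equation}\label{unif}
\|P^N_tf-\mu(f)\|\to0\qquad\text{as }t,N\to\infty .
\end{equation}
This handles $\fg$. By Lemma \ref{slow}, $w(\eta_0)T^{-1}\E\int_0^T\fj\,dt=O(N^{1/10-1/8})$. It remains to study
\[
F^N_S(\eta)=S^{-1}\E_\eta\int_0^S(w(\eta_t)-w(\eta_0))\,\fj(\eta_t)\,dt
\]
at $S=T$. The Markov property, Lemma \ref{slow} and \eqref{winc} give
\[
F^N_{2S}=\tfrac12\big(F^N_S+P^N_SF^N_S\big)+O(S^{1/20-1/2}).
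\]
Hence, for dyadic $S\le T$, the function $F^N_T$ is the average of $P^N_{iS}F^N_S$ over $0\le i<T/S$, up to $O(S^{-9/20})$. The jumps of $w$ are continuous and have summable norms. So for fixed $S$, $F^N_S$ converges uniformly to its continuous half-line analogue $F_S$. By \eqref{unif}, $\limsup_N\|F^N_T-\mu(F_S)\|\le CS^{-9/20}$. Thus $\mu(F_S)$ is Cauchy along dyadic $S$, and both claims follow.
\end{proof}

Suppose now that both reservoirs are balanced. Let $W=\int_0^T(1-t/T)P^N_tg_N\,dt$. Then $\|W\|\le CN^{7/20}$ and $\L_NW=\mathbf A-g_N+o(1)$. Put $\bar Z_{t,0}=Y+\frac12\lambda\e^2Z_{t,0}W$, define $\bar Z_{t,N}$ by reflection, and let $\bar Z=Z$ at the other sites.

\begin{corollary}\label{eqn}
We have $|\bar Z_{t,x}|\le CZ_{t,x}$ and
\[
d\bar Z_{t,x}=\mathsf D\Delta Z_{t,x}\,dt+N^{-1}V_{t,x}Z_{t,x}\,dt+dM_{t,x},\qquad0\le x\le N .
\]
Here $V_{t,0}=\frac12\lambda\mathbf A+o(1)$ and $V_{t,N}=-\frac12\lambda\mathbf B+o(1)$ uniformly, and $V=0$ elsewhere. For $x\in\{0,N\}$, the martingale $M_x$ has jumps $O(\e Z_{t,x})$, and its bracket grows at rate $O(N^{-3/10}Z_{t,x}^2)$.
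\end{corollary}
\begin{proof}
We have $(\partial_t+\L_N)(Z_{t,0}W)=Z_{t,0}(\L_NW+O(\e\|W\|))$ and $\e\|W\|\to0$. Add this to Lemma \ref{first}. The total jump rate is $O(N)$, so the bracket rate is at most $C(\e^2+N\e^4\|W\|^2)Z_{t,0}^2$.
\end{proof}

\section{Tightness and identification of limit points}\label{s:tight}
We prove Theorem \ref{main}. For part (1), Skorokhod representation and conditioning allow us to assume that the initial data are deterministic and converge uniformly.

\subsection{Tightness}
Let $\mathsf h_t=e^{t\mathsf D\Delta}$ and $\tau=N^{1/2}$. Fix $p>24$, and put $\mathsf m(t)=\sup_{s\le t,\,y}\|Z_{s,y}\|_p$, which is finite. Test Corollary \ref{eqn} against $\mathsf h_{t+\tau-s}(x,\cdot)$. For $t\le N^2$ this gives
\begin{equation}\label{duh}
Z_{t,x}=(\mathsf h_{t+\tau}Z_{0,\cdot})_x+\int_0^t\sum_{y=1}^{N-1}\mathsf h_{t+\tau-s}(x,y)\,dM_{s,y}
+\frac1N\int_0^t\sum_{y\in\{0,N\}}\mathsf h_{t+\tau-s}(x,y)V_{s,y}Z_{s,y}\,ds+\mathcal E_{t,x}.
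\end{equation}
We claim that $\|\mathcal E_{t,x}\|_p\le CN^{-1/8}\mathsf m(t)$. There are three contributions, which we bound using \eqref{neu}.
\begin{itemize}
\item Since $Z_{t,y}/Z_{t,x}\le e^{|\theta||x-y|}$ for all $x,y$, we have $(\mathsf h_\tau Z_{t,\cdot})_x=Z_{t,x}(1+O(N^{-1/4}))$.
\item The difference $\bar Z-Z$ lives at $0$ and $N$. It enters with the weights $\mathsf h_\tau$, $\mathsf h_{t+\tau}$ and $\int_\tau^{t+\tau}|\partial_s\mathsf h_s|\,ds$, each of which is $O(N^{-1/4})$.
\item The integrals against $M_0$ and $M_N$ have brackets of $L^{p/2}$ norm at most $CN^{-3/10}(\log N)\mathsf m(t)^2$.
\end{itemize}
For all stochastic integrals we use the Burkholder--Rosenthal inequality
\[
\E|\mathcal M_t|^p\le C_p\E\langle\mathcal M\rangle_t^{p/2}+C_p\E\sum_{s\le t}|\mathcal M_s-\mathcal M_{s-}|^p .
\]
Its last term is at most $CN^3\e^p\mathsf m(t)^p\le CN^{-p/4}\mathsf m(t)^p$. This proves the claim. The same inequality, applied to \eqref{duh}, yields
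\[
\mathsf m(t)^2\le C+\frac CN\int_0^t(t-s)^{-1/2}\mathsf m(s)^2\,ds+CN^{-1/4}\mathsf m(t)^2 .
\]
Gronwall's lemma gives $\mathsf m(N^2)\le C$.

The first term $I$ on the right of \eqref{duh} converges uniformly after rescaling. By \eqref{neu} and the moment bound,
\[
\|(Z-I)_{t,x}-(Z-I)_{t',x'}\|_p\le C\Big(\frac{|x-x'|+|t-t'|^{1/2}}N\Big)^{1/2}+CN^{-1/8}.
\]
Kolmogorov's chaining applies on a grid of rescaled parabolic mesh $N^{-1/4}$. A union bound extends the modulus of continuity to all $O(N^3)$ integer points, because $N^{3/p-1/8}\to0$. With probability tending to one, each height jumps $O(\log N)$ times in every unit time interval. Hence $\bZ^N$ is tight, and its limit points are continuous with bounded moments.

\subsection{Identification of limit points}
We use the martingale problem of \cite[Proposition 5.9]{CS}; see \cite[Section 5]{P} and \cite[Proposition 4.3]{Y} for all real $\mathbf A,\mathbf B$. It states the following. Let $\bZ$ be continuous with bounded second moments. Suppose that for every smooth $\varphi$ with $\varphi'(0)=-\lambda\mathbf A\varphi(0)$ and $\varphi'(1)=-\lambda\mathbf B\varphi(1)$, the process
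\begin{equation}\label{mp}
\int_0^1\varphi\,(\bZ_t-\bZ_0)\,dX-\frac12\int_0^t\!\!\int_0^1\varphi''\bZ_s\,dX\,ds
\end{equation}
is a martingale with bracket $\lambda^2\int_0^t\int_0^1\varphi^2\bZ_s^2\,dX\,ds$. Then $\bZ$ has the law of the solution of \eqref{she}.

Test Corollary \ref{eqn} against $N^{-1}\varphi(x/N)$ and sum by parts. The coefficient of $\bZ^N_{s,0}$ is $\frac12\varphi'(0)+\frac12\lambda\mathbf A\varphi(0)+o(1)=o(1)$, and likewise at the right end. So \eqref{mp}, evaluated on $\bZ^N$, differs by $o(1)$ in $L^p$ from the martingale $N^{-1}\sum_x\varphi(x/N)M_{N^2t,x}$. The boundary martingales contribute $o(1)$ to its bracket. By \eqref{bulk}, it remains to prove that for $\chi\in\mathscr C_c^\infty(0,1)$,
\begin{equation}\label{qv}
N^{-3}\int_0^{N^2t}\sum_x\chi(x/N)\,\eta_{s,x}\eta_{s,x+1}Z_{s,x}^2\,ds\to0\quad\text{in }L^1 .
\end{equation}
Since $(Z_{x\pm1}-Z_x)^2=\lambda^2\e^2(1+O(\e))Z_x^2$, equation \eqref{bulk} gives
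\[
(\partial_t+\L_N)Z_x^2=\mathsf D\Delta(Z^2)_x-\lambda^2\e^2\eta_x\eta_{x+1}Z_x^2+O(\e^3)Z_x^2 .
\]
Sum against $\chi(x/N)$ and integrate. The endpoint values, the Laplacian term and the martingale are $O(N)$ in $L^1$, and the last term is $O(N^{3/2})$. So \eqref{qv} is $O(N^{-1/2})$. The moment bounds let us pass to the limit, which proves part (1).

\subsection{Unbalanced reservoirs}
Suppose that $\sigma(\fc^{\rm l})\ne0$ and that a subsequence of $\bZ^N$ converges to $\bZ$. Let $\varphi$ be smooth, equal to $1$ near $0$ and to $0$ near $1$. Apply Lemma \ref{first} and \eqref{bulk} to $N^{-1}(Y+\sum_{x\ge1}\varphi(x/N)Z_{t,x})$, stopped when $\max_xZ_{t,x}$ exceeds a fixed level. One term is $\frac12N\theta\sigma(\fc^{\rm l})\int\bZ^N_{s,0}\,ds$, and all the others are $O(N^{1/10})$ in probability. Since $N|\theta|$ is of order $N^{1/2}$, letting the level grow gives $\int_0^1\bZ_{s,0}\,ds=0$. This contradicts right-continuity and $\bZ_{0,0}>0$. \qed

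\section{Preliminary stochastic estimates}\label{s:prelim}
From now on we consider only the half-line process.

\subsection{Hidden labels}
Fix $\varsigma\in(-1,1)$, and call an independent spin of mean $\varsigma$ a \emph{coin}. Let $r=\min\fc$ and $R=r+\max\fc$. Each site holds a label, which carries a spin, and labels are exchanged across each bond at rate $\frac12$. A further clock \emph{rings} at rate $R$. A ring \emph{reads} all labels in the window $[1,m]$. Then, with probability $r/R$, the label at site $1$ receives a new coin. Otherwise its spin is flipped with probability $(\fc(\eta)-r(1-\varsigma\eta_1)/2)/\max\fc$. This process has generator $\L$. Let $p_t(x,y)$ be the probability that the label started at $x$ is at $y$ at time $t$ and has not been read.

Fix a set of sites $U$. A label becomes \emph{hidden} at time $0$ if it starts in $U$, and also whenever it receives a coin. It stays hidden until it is next read. Let $S_t$ be the set of sites with hidden labels. We drive the exchanges by two independent families of clocks. The first acts on bonds with both ends in $S_{t-}$, and the second on all other bonds. Let $\G$ be generated by the second family, the rings, and the auxiliary choices made at the rings, but not the coins.

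The process $S$ is $\G$-measurable. So is the finite list of \emph{readings} up to time $t$, by which we mean the pairs (ring, site) at which a hidden label is read. Let $\mathsf s=(\mathsf s_i)$ be the spins found in these readings. The spins outside $S_t$ are functions of $\G$ and $\mathsf s$. If the initial spins in $U$ are coins, then given all clocks, the $\mathsf s_i$ and the spins in $S_t$ are independent coins. In that case
\begin{equation}\label{Phi}
\E[v(\eta_t)\mid\text{clocks},\mathsf s]=\Phi(\mathsf s)
\end{equation}
for a $\G$-measurable function $\Phi$. For $x\in U$, let $\pi_i^x$ be the conditional probability, given $\G$, that reading $i$ is the first reading of the label started at $x$.

\begin{lemma}\label{env}
For every $U$, every interval $I\subset(m,2k]$ and every $t\ge k^2$, we have $\P(S_t\cap I=\emptyset)\le Ce^{-c|I|}$.
\end{lemma}
\begin{proof}
Let $\psi_s(y)$ be half the probability that a label started at $y$ is in $I$ at time $s$ and has not visited $[1,m]$. Put $\Pi_s=\prod_{y\in S_s}(1-\psi_{t-s}(y))$. Rings do not change $\Pi$. In the drift of $\Pi$, the time derivative cancels the exchanges on bonds outside the window with exactly one end in $S$. A bond $(y,y')$ outside the window with both ends in $S$ leaves the term
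\[
\tfrac12\Pi\,(\psi(y')-\psi(y))\big((1-\psi(y))^{-1}-(1-\psi(y'))^{-1}\big)\le0 .
\]
The bond $(m,m+1)$ leaves at most $-\frac12\Pi\,\psi(m+1)\one_{m\in S}$. Hence $\E[\Pi_te^{\mathcal J}]\le1$, where $\mathcal J=\frac12\int_0^t\psi_{t-s}(m+1)\one_{m\in S_s}\,ds$. Note that $\Pi_t=1$ if $S_t\cap I=\emptyset$.

By reversibility, $\int_0^t\psi_s(m+1)\,ds$ is the expected number of labels from $I$ that reach $m$ by time $t$. This is at least $c|I|$. Also, $m\in S_s$ has probability at least $c$ given the past at time $s-1$. The Chernoff bound for adapted bounded sums, applied separately to even and odd unit intervals, gives $\P(\mathcal J\le c'|I|)\le Ce^{-c'|I|}$. The lemma follows.
\end{proof}

\begin{lemma}\label{replica}
For every $U$, $x\in U$ and $t\ge1$, we have $\E\sum_i(\pi_i^x)^2\le Cx^{-2}e^{-8x/\sqrt t}$.
\end{lemma}
\begin{proof}
Take two independent copies of the first family of clocks. Let $X,X'$ be the two resulting positions of the label, and kill the pair when either is read. The sum is at most the probability that both are read at the same ring by time $t$.

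While $X\ne X'$, they move as independent walks, because a bond joining them has both ends in $S$. While $X=X'$, they jump independently towards a neighbor in $S$ and together towards a neighbor outside $S$. Let $Y=X\vee X'$. Start from any state with $Y_0=y$, and let $q(k)$ be the probability that $Y\le k$ at some time. We show that $q(k_1)\le Cy^{-2}$ for a large dyadic constant $k_1\ge m$. The lemma then follows from \eqref{tail} and the Markov property at the first time that $Y\le x/2$.

Below, $k,l\ge k_1$ are dyadic, and $Q=\sup_kq(k)y^2/k^2<\infty$. The function $g(b,b')=bb'/(b^2+b'^2)^2$ is harmonic. By Taylor's formula, on $\{Y>k\}$ the drift of $g(X+k,X'+k)$ is at most $CY^{-6}+CY^{-4}\one_{X=X'}$. Indeed, reflection at site $1$ adds only $O(g/k)$, which is dominated by the killing term $-Rg$. This function is at most $Cy^{-2}$ initially and at least $ck^{-2}$ when $Y\le k$.

By \eqref{killed}, the expected time spent in $\{Y\le l\}$ is at most $Cl^2q(l)$. Let $E(l)$ be the expected time during which $X=X'\in(l/2,l]$. Optional stopping gives
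\begin{equation}\label{qk}
k^{-2}q(k)\le Cy^{-2}+C\sum_{k<l<y/8}l^{-4}\big(q(l)+E(l)\big),
\end{equation}
where the scales $l\ge y/8$ have been absorbed into the first term.

Call a time counted in $E(l)$ \emph{good} if another site of $S$ lies within distance $l^{1/4}$ of $X$. From a good state, with probability at least $c$, the two hidden labels become adjacent and $X,X'$ then separate, all within time $l^{1/2}+1$. After that, with probability at least $c/l$, one of $X,X'$ is read before they meet again. This follows from gambler's ruin for their distance and the invariance principle. So the expected good time is at most $Cl^{3/2}q(l)$.

For the other times, put $l_*=l^2\wedge y$ and restart when $Y$ first equals $l_*$. In the next $l^2$ units of time, $Y$ reaches $l$ with probability at most $Ce^{-l_*/l}$. At any later time $s$, Lemma \ref{env} and \eqref{killed} bound the probability of a time that is counted but not good by
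\[
C\min\big(le^{-cl^{1/4}},\ l^4s^{-3/2}\big).
\]
This has integral at most $Cl^{-10}$. Therefore
\[
E(l)\le Cl^{3/2}q(l)+Cq(l_*)\big(l^2e^{-l_*/l}+l^{-10}\big).
\]
Insert this in \eqref{qk}. Use $q(l_*)\le Ql^4/y^2$ if $l_*=l^2$, and $q(l_*)\le1$ otherwise. We obtain $Q\le C+Ck_1^{-1/2}Q$, so $Q\le C$ when $k_1$ is large.
\end{proof}

\subsection{Gradient estimates}
\begin{lemma}\label{flip}
Let $v$ be continuous and $t\ge1$. Then
\[
|\partial_xP_tv(\eta)|\le Cx^{-1}e^{-4x/\sqrt t}\,\|v(\zeta)-v(\zeta')\|_2+\sum_yp_t(x,y)\|\partial_yv\| .
\]
Here $\zeta,\zeta'$ are the states at time $t$ of two runs with the same clocks and independent fair coins, each started from $\eta$ with a coin at $x$.
\end{lemma}
\begin{proof}
Take $U=\{x\}$ and $\varsigma=0$, and compare the two values of the spin at $x$. If its label is unread at time $t$, the final configurations differ only at that label. This gives the last term. If it is first read in reading $i$, then given the clocks, half the difference of the expectations is the coin average of $\mathsf s_i\Phi(\mathsf s)$. So the remaining contribution is $\E\sum_i\pi_i^x\,\E[\mathsf s_i\Phi\mid\G]$. By Bessel's inequality,
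\[
\sum_i\E[\mathsf s_i\Phi\mid\G]^2\le\operatorname{Var}(\Phi\mid\G)\le\E\big[(v(\zeta)-v(\zeta'))^2\mid\G\big].
\]
Apply Cauchy--Schwarz and Lemma \ref{replica}.
\end{proof}

\begin{lemma}\label{swap}
For $t\ge2$,
\[
\|\nabla_xP_tv\|\le\frac C{x\wedge\sqrt t}\sup\big\{\|\partial_yP_sv\|:\ t/2\le s\le t,\ x/2\le y\le2x+1\big\}.
\]
\end{lemma}
\begin{proof}
This is trivial for $x\le2m+2$. Otherwise, an exchange at $x$ creates at most two discrepancies, of opposite signs. Use the same clocks in both copies, except that a bond joining the two discrepancies has independent clocks. Their distance is then a simple random walk, and they annihilate when it hits $0$. Stop at time $t/2$, or when one of them reaches an end of $[x/2,2x+1]$. They survive to time $t/2$ with probability at most $C/\sqrt t$. The expected time before annihilation or exit is $O(x)$. By Doob's inequality, they therefore exit before annihilation with probability at most $C/x$. If they have not annihilated, remove them by two flips.
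\end{proof}

\begin{corollary}\label{LY}
Suppose that $t\ge2$, $\osc v\le1$ and $\|\partial_yv\|\le Ly^{-1}\one_{y\le M\sqrt t}$. Then
\begin{gather*}
\|\partial_xP_tv\|\le\big(C_0x^{-1}+C_MLx/t\big)e^{-4x/\sqrt t},\\
|P_tv(\eta)-P_tv(\eta')|\le\sum_x\big(C_0x^{-2}+C_ML/t\big)e^{-x/\sqrt t}\,d_x .
\end{gather*}
The constant $C_0\ge1$ does not depend on $L$ or $M$.
\end{corollary}
\begin{proof}
Lemma \ref{flip} and \eqref{killed} give the first bound, at all times in $[t/2,t]$. The second follows from Lemma \ref{swap} and \eqref{interp}, letting $n\to\infty$.
\end{proof}

The next lemma allows arbitrary changes beyond distance $\ell$, at the price of a large constant.

\begin{lemma}\label{contig}
Let $\tilde\eta$ be obtained from $\eta$ by placing coins of mean $\varsigma$ at all sites beyond $\ell$. For $\gamma>0$ and $\Theta\ge1$ there is $C'=C'(\gamma,\Theta,\varsigma)$ such that, whenever $0\le v\le1$ is continuous and $1\le t\le\Theta\ell^2$,
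\[
P_tv(\eta)\le\gamma+C'\big(\E P_tv(\tilde\eta)\big)^{1/2}+2\sum_{x,y}p_t(x,y)\|\partial_yv\| .
\]
\end{lemma}
\begin{proof}
Take $U=(\ell,\infty)$. At time $t$, give new coins to the labels from $U$ that have not been read. This costs at most the last term. The conditional expectation of $v$ is now $\Phi(\mathsf s)$, with $\Phi$ as in \eqref{Phi}.

Let $\mathcal I$ be the set of first readings of labels from $U$, and put $\pi_i=\sum_{x\in U}\pi_i^x$. Given $\G$, follow each hidden site along the exchanges of the second family. The first family performs a time-dependent symmetric exclusion on these trajectories. Hence
\[
\P(B\subset\mathcal I\mid\G)\le\prod_{i\in B}\pi_i\qquad\text{for every set $B$ of readings.}
\]
This is Liggett's inequality \cite[Chapter VIII, Proposition 1.7]{L}. Time dependence is harmless, since these inequalities are preserved when any two trajectories are exchanged with a given probability.

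Given all clocks, $\mathsf s$ has prescribed values on $\mathcal I$ and independent coins elsewhere. Put $\Lambda=2/(1-|\varsigma|)$, and let $\mathcal I'$ be a conditionally independent copy of $\mathcal I$. Given $\G$, the density of $\mathsf s$ with respect to independent coins has second moment at most
\[
\E\big[\Lambda^{|\mathcal I\cap\mathcal I'|}\mid\G\big]\le\sum_B\Lambda^{|B|}\,\P(B\subset\mathcal I\mid\G)^2\le\exp\Big(\Lambda\sum_i\pi_i^2\Big).
\]
By Lemma \ref{replica} and Minkowski's inequality, $\E\sum_i\pi_i^2\le C\log^2(2+\Theta)$. So the second moment is bounded by a constant outside an event of probability $\gamma$. Apply Cauchy--Schwarz and $\Phi^2\le\Phi$.
\end{proof}

\subsection{The profile in terms of the boundary spin}
Let $\psi^n_s$ solve $\partial_s\psi=\frac12\Delta\psi$ on $\{2,3,\dots\}$, with $\psi_s^n(1)=0$ and $\psi^n_0=\one_{[2,n]}$. Dynkin's formula gives
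\begin{equation}\label{rep}
H_n(\eta_t)=\eta_{t,1}+\sum_y\psi^n_t(y)\eta_{0,y}+\frac12\int_0^t\psi^n_{t-s}(2)\,\eta_{s,1}\,ds+\mathcal M^n_t .
\end{equation}
By the energy identity, the martingale term satisfies
\[
\E(\mathcal M^n_t)^2\le C\sum_y\big(\psi^n_0(y)^2-\psi^n_t(y)^2\big)\le C(n\wedge\sqrt t).
\]

\begin{lemma}\label{lln}
If $\mu$ is an extremal invariant measure and $\sigma=\mu(\eta_1)$, then $|\sigma|<1$, and $H_n/n\to\sigma$ both $\mu$-almost surely and in $L^1(\mu)$.
\end{lemma}
\begin{proof}
Positivity of $\fc$ gives $|\sigma|<1$. Consider the ergodic two-sided stationary process, and send the initial time in \eqref{rep} to $-\infty$. The function $\frac12\psi^n_s(2)$ is the sum over $2\le x\le n$ of the densities of the passage time from $x$ to $1$. This passage time is a sum of $x-1$ independent copies of the passage time from $2$ to $1$. Let $\mathcal K$ be the Markov operator on path space that shifts time backwards by one such copy. With $F=\eta_{0,1}$, we get
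\[
H_n(\eta_0)=\sum_{j<n}\mathcal K^jF+\mathcal M^n,\qquad\E(\mathcal M^n)^2\le Cn .
\]
By Hopf's ergodic theorem for measure-preserving Markov operators \cite{K}, the averages $n^{-1}\sum_{j<n}\mathcal K^jF$ converge almost surely to a $\mathcal K$-invariant function. By strict convexity of the $L^2$ norm, this function is shift-invariant, so it equals $\sigma$. Borel--Cantelli gives $\mathcal M^n/n\to0$ along squares, and $|H_{n+1}-H_n|=1$ handles the other $n$.
\end{proof}

\section{Proof of Theorem \ref{erg}}\label{s:erg}
Fix an extremal invariant measure $\mu$, which exists by compactness, and let $\sigma=\mu(\eta_1)$. Put $\gamma=1/200$ and
\[
\rho_\ell(\eta,\eta')=\sum_{y\le\ell}y^{-1}\one_{\eta_y\ne\eta'_y}.
\]

\subsection{Coupling copies that have the same density}
\begin{prop}\label{couple}
For every sufficiently small $\delta>0$, there are $\alpha\in(0,1)$ and $M_*\ge1$ with the following property. Given $k_0$, let
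\[
G_T=\{\eta:\ |H_x-\sigma x|\le\alpha x\text{ for all }k_0\le x\le M_*\sqrt T\}.
\]
Let $T$ be large, depending also on $k_0$. Suppose that two copies of the process each satisfy $T^{-1}\sum_{t=0}^{T-1}\P(\eta_t\notin G_T)\le\gamma$. Then they can be coupled so that $\P(\rho_{\sqrt T}(\eta_T,\eta'_T)\le\delta)\ge\frac9{10}$.
\end{prop}
\begin{proof}
We choose integers $M$ and $K$, then $\alpha$ and $M_*$, in that order. Put $t_j=K^{2j}$, $\ell_j=MK^j$ and $e_x=(d_x-2\alpha x)^+$. Say that a pair is at \emph{level $j$} if
\begin{equation}\label{level}
\rho_{\ell_j}\le\delta\qquad\text{and}\qquad\ell_j^{-1/2}\sum_{\ell_j<x\le M_*\sqrt T}x^{-3/2}e_x\le\delta .
\end{equation}

\emph{Step 1: going up one level.} Start at level $j$, and let $t\le T$ satisfy $t_{j+1}\le t\le10^3K^4t_j$. Apply Kantorovich duality to the cost $1\wedge(\rho_{M\sqrt t}/\delta)$. By Corollary \ref{LY} with $L=1/\delta$, there is a coupling at time $t$ for which
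\[
\P(\rho_{M\sqrt t}>\delta)\le\sum_x\Big(\frac{C_0}{x^2}+\frac{C_M}{\delta t}\Big)e^{-x/\sqrt t}d_x .
\]
We split the sum into four parts.
\begin{itemize}
\item For $x\le\ell_j$, we have $\sum_xd_x/x^2\le4\delta$ and $d_x\le2x\delta$. These terms give at most $4C_0\delta+2C_MM^2K^{-2}$.
\item For $\ell_j<x\le M_*\sqrt T$, the part $e_x$ of $d_x$ gives at most $C_0\delta+CC_M(M/K)^{1/2}$.
\item The part $2\alpha x$ in the same range gives at most $C\alpha(C_0\log K+C_M/\delta)$.
\item The range $x>M_*\sqrt T$ gives at most $C(C_0+C_M/\delta)e^{-M_*/2}$.
\end{itemize}
With the stated order of choices, the total is at most $6C_0\delta$, which we may assume is at most $1/20$.

Take $t=t_{j+1}$. By Lemma \ref{slow}, the second quantity in \eqref{level} at level $j+1$ is at most $K^{-1/2}\delta$ plus a nonnegative variable of mean at most $C/M$. Choose $M\ge\delta^{-2}$. The pair then reaches level $j+1$ in time $t_{j+1}$ with probability at least $\frac12$.

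\emph{Step 2: starting.} Fix $j_0$ with $\ell:=\ell_{j_0}\ge k_0\vee m$. Suppose that both configurations lie in $G_T$, and run them independently for one unit of time. Since $\fc>0$, the following event has probability at least some $2p_0>0$, independent of $T$. The bond $(\ell,\ell+1)$ is silent in both copies, the first copy does not change on $[1,\ell]$, and the second copy becomes equal to it there. On this event, $e_x$ is at most $2\alpha\ell$ plus twice the number of exchanges across the bond $(x,x+1)$. So the second quantity in \eqref{level} has conditional mean at most $C\alpha+C/\ell\le\delta/2$. Thus level $j_0$ is reached with probability at least $p_0$.

\emph{Step 3: renewal.} Let $J$ be maximal with $t_{J+1}\le T/1000$. Whenever no attempt is in progress at an integer time and both copies lie in $G_T$, begin an attempt. It uses Step 2 and then Step 1 repeatedly, until it fails or reaches level $J$. Otherwise wait one unit of time. Intermediate times are filled in by conditionally independent bridges, so each copy has the correct law.

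Stop at the first success. Let $n_j$ be the number of attempts that reach level $j$. Then $\E n_{j+1}\ge\frac12\E n_j$ and $n_J\le1$, so $\E n_j\le2^{J-j}$. For large $T$, the expected total time spent in attempts is at most
\[
2^J/p_0+\sum_{j<J}2^{J-j}t_{j+1}\le5t_J\le T/200 .
\]
The expected waiting time before $T$ is at most $2\gamma T$. So level $J$ is reached by time $T/2$ with probability at least $0.97$. From there, apply Step 1 once more to arrive at time $T$.
\end{proof}

\subsection{Persistence of the density}
From now on $T$ is a power of $4$. Fix a small $\delta$, and take $\alpha,M_*$ from Proposition \ref{couple}. Let
\[
v_T=1\wedge\max_{k_0\le x\le M_*\sqrt T}\Big(\frac{2|H_x-\sigma x|}{\alpha x}-1\Big)^+ .
\]
Then $v_T=1$ outside $G_T$, and $\|\partial_yv_T\|\le2(\alpha y)^{-1}\one_{y\le M_*\sqrt T}$. By Lemma \ref{lln}, $\sup_T\mu(v_T)\to0$ as $k_0\to\infty$. For an integer $\Theta$, define
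\[
\mathcal S_T=\Big\{\eta:\ T^{-1}\sum_{t=s}^{s+T-1}P_tv_T(\eta)\le\gamma\text{ for every integer }s\in[\Theta T,2\Theta T]\Big\}.
\]

\begin{lemma}\label{persist}
One can choose $\Theta$ and then $k_0$ so that the following holds for all large $T$. There is a set $\mathcal R_T$ with $\mu(\mathcal R_T)\ge\frac9{10}$ such that $\eta'\in\mathcal R_T$ and $\rho_{\sqrt T}(\eta,\eta')\le\delta$ imply $\eta\in\mathcal S_{4T}$.
\end{lemma}
\begin{proof}
Write $v=v_{4T}$ and $\ell=\sqrt T$, and let $4\Theta T\le t\le12\Theta T$. Take $\Theta\ge M_*^2/\alpha$. Then Corollary \ref{LY} with $M=1$ gives $\|\partial_xP_tv\|\le C/x$ for $x\le\ell$, with $C$ independent of all our choices. So replacing $\eta$ by $\eta'$ on $[1,\ell]$ changes $P_tv$ by at most $C\delta$.

Apply Lemma \ref{contig} with $\varsigma=\sigma$ to the resulting configuration. By \eqref{killed}, $\sum_xp_t(x,y)\le Cy/\sqrt t$ for $y\le\sqrt t$. Hence
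\[
P_tv(\eta)\le C\delta+\frac{CM_*}{\alpha\sqrt\Theta}+\frac\gamma{10}+C'f_t(\eta')^{1/2},\qquad f_t(\eta')=\E P_tv(\tilde\eta').
\]
The constant $C'$ depends on $\Theta$, but not on $k_0$ or $T$. For small $\delta$ and large $\Theta$, the first three terms add up to at most $\gamma/2$.

Now let $\eta'\sim\mu$. Then $d_x(\eta',\tilde\eta')=0$ for $x\le\ell$. By Lemma \ref{lln}, $\sup_{x>\ell}\E d_x/x\to0$ as $T\to\infty$. Corollary \ref{LY} and invariance give $\mu(f_t)\le\mu(v)+o(1)$, uniformly in $t$. Let $\mathcal R_T$ be the set where $(4T)^{-1}\sum_tC'f_t^{1/2}\le\gamma/2$, the sum running over integers in $[4\Theta T,12\Theta T]$. Markov's inequality gives $\mu(\mathcal R_T)\ge\frac9{10}$ once $k_0$ and then $T$ are large.
\end{proof}

We also take $k_0$ so large that $\mu(v_T)\le\gamma$ for all $T$. Proposition \ref{couple} then gives the following statement:
\begin{equation}\label{near}
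\begin{gathered}
\text{if $\eta\in\mathcal S_T$ and $s\in[\Theta T,2\Theta T]$ is an integer, then $\delta_\eta P_{s+T}$ and $\mu$}\\
\text{can be coupled so that $\rho_{\sqrt T}\le\delta$ with probability at least $\tfrac9{10}$.}
\end{gathered}
\end{equation}
With Lemma \ref{persist}, this shows that from $\mathcal S_T$ the process lies in $\mathcal S_{4T}$ at time $(\Theta+1)T$ with probability at least $\frac45$.

Let $q_T$ be the infimum, over all initial configurations, of the probability of visiting $\mathcal S_T$ at an integer time at most $\Theta T$. By Lemma \ref{persist}, $\mathcal S_T$ contains a cylinder for large $T$. Since $\fc>0$, this gives $q_T>0$. Making two tries, we find
\[
q_{4T}\ge\tfrac45\big(1-(1-q_T)^2\big).
\]
Iterates of the right side converge to $\frac34$ from any positive starting value. Therefore $q_T\ge\frac12$ for all large $T$.

\subsection{Conclusion}
Suppose that $\|\partial_yu\|\le By^{-1}e^{-y/\ell}$ and $\sqrt t\ge4\ell\ge4$. Lemma \ref{flip} and \eqref{killed} give
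\begin{equation}\label{smooth}
\|\partial_xP_tu\|\le C_1\big(\osc u+B\ell/\sqrt t\big)\,x^{-1}e^{-x/\sqrt t}.
\end{equation}
Put $L=2C_1$ and $[u]_\ell=\max\{\osc u,\ L^{-1}\sup_yye^{y/\ell}\|\partial_yu\|\}$. We may assume that $2L\delta\le1/20$.

Let $u$ be continuous with $[u]_\ell\le1$. Adding a constant and replacing $u$ by $1-u$ if necessary, assume that $0\le u\le1$ and $\mu(u)\ge\frac12$. Choose $T$ comparable to $\ell^2$, with a ratio so large that $2L\sum_{y>\sqrt T}y^{-1}e^{-y/\ell}\le1/20$. Then $\rho_{\sqrt T}\le\delta$ implies that the two values of $u$ differ by at most $1/10$. If $\mathcal S_T$ is first visited at time $\tau\le\Theta T$, use \eqref{near} with $s=2\Theta T-\tau$. For large $\ell$ and $t_1=(2\Theta+1)T$, this gives
\[
\inf P_{t_1}u\ge\tfrac12\big(\tfrac12-\tfrac1{10}-\tfrac1{10}\big)=0.15,\qquad\text{so}\qquad\osc P_{t_1}u\le0.85 .
\]
Apply \eqref{smooth} first for time $t_1$ and then for time $K_1^2\ell^2-t_1$, where $K_1$ is a large constant. We obtain $[P_{K_1^2\ell^2}u]_{K_1\ell}\le0.9\,[u]_\ell$. Iterating, there is $a\in(0,\frac12]$ such that
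\begin{equation}\label{mix}
\osc P_tu\le C(\ell^2/t)^a\,[u]_\ell\qquad\text{for all }\ell\ge1,\ t>0 .
\end{equation}
Since $\mu(P_tu)=\mu(u)$, this proves Theorem \ref{erg}. \qed

\section{Proof of Proposition \ref{corr}}\label{s:corr}
\subsection{A single discrepancy dies out}
Let $P^{(n)}_t$ be the semigroup on $\{\pm1\}^n$ obtained by removing the bond $(n,n+1)$, and let $P^{(\infty)}_t=P_t$.

\begin{lemma}\label{contract}
There is $C$ with the following property. For every $T$, all sufficiently large $n\le\infty$, and all continuous $v$ with $\sup_y\|\partial_yv\|\le1$,
\[
\|\partial_xP^{(n)}_tv\|\le Cx^{1/2}(1+t)^{-1/4},\qquad t\le T .
\]
\end{lemma}
\begin{proof}
We first take $n=\infty$ and write $u_t=P_tv$. The number of labels that visit site $1$ by time $t\ge1$ has mean $O(\sqrt t)$, by \eqref{tail}. Applying this bound again after each first visit shows that its $L^2$ norm is also $O(\sqrt t)$. Only these labels, and the label from $x$, can differ in the two runs of Lemma \ref{flip}. Hence
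\begin{equation}\label{crude}
\|\partial_xu_t\|\le C(1+\sqrt t/x).
\end{equation}
Let $A$ and then $x_0$ be large, and put
\[
\varrho=(Ax_0^2)^{-3/4},\qquad\omega(x)=x^{-1}+\varrho x^{1/2},\qquad
\mathcal N=\sup_{t\le T,\,x}\frac{(1+t)^{1/4}\|\partial_xu_t\|}{\omega(x)}<\infty .
\]
Fix $x,t$, and let $s=A(x\vee x_0)^2$. If $t<8s$, the ratio defining $\mathcal N$ is at most $C(A,x_0)$ by \eqref{crude}. We show that it is at most $\mathcal N/2$ if $t\ge8s$, which proves the lemma.

Divide $v$ by $2\mathcal N(1+t)^{-1/4}$. Then $\|\partial_yu_r\|\le\omega(y)$ for $r\in[t/2,t]$. By Lemma \ref{swap}, the functions $u=u_{t-s}$ and $u=u_{t-2s}$ satisfy $\|\nabla_yu\|\le C\omega(y)/(y\wedge\sqrt s)$. Put $\Xi=1+\varrho s^{3/4}$. Let $\zeta,\zeta'$ be the runs of Lemma \ref{flip} at time $s$. We claim that
\begin{equation}\label{key}
\|u_{t-s}(\zeta)-u_{t-s}(\zeta')\|_2\le C\,\Xi\,s^{-c},
\end{equation}
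with $c,C$ independent of $A$ and $x_0$. Given this, Lemma \ref{flip} and \eqref{killed} yield
\[
\|\partial_xu_t\|\le Cx^{-1}\Xi s^{-c}+C\big(x/s+\varrho xs^{-1/4}\big)\le C\big(A^{3/4}x_0^{-2c}+A^{-1/4}\big)\,\omega(x).
\]
This is at most $\omega(x)/4$, as required.

It remains to prove \eqref{key}. By \eqref{mix}, we have $|\E(\eta_{r,1}-\sigma)(\eta_{r',1}-\sigma)|\le C(1+|r-r'|)^{-a}$ from every initial state. Also $\psi_r^y(2)\le C(1+r)^{-1/2}$. So \eqref{rep} shows that $H_y(\eta_s)$ is within $Cs^{(1-a)/2}$ in $L^2$ of $\sum_z\psi^y_s(z)\eta_{0,z}$ plus a constant. Consequently, under any coupling of two runs whose initial data differ at no more than $k$ sites,
\begin{equation}\label{conc}
\sup_y\|d_y\|_2\le C\big(k+s^{(1-a)/2}\big)\qquad\text{at time }s .
\end{equation}

Let $n_1=s^{1/2+a/32}$. Write $\eta\oplus_k\eta'$ for the configuration equal to $\eta$ on $[1,k]$ and to $\eta'$ elsewhere. Suppose that a random pair satisfies $\sup_y\|d_y\|_2\le\mathsf d$, and $\P(\eta_y\ne\eta'_y)\le Ce^{-y/(2\sqrt s)}$ for $y>n_1$. Change the spins beyond $n_1$ one at a time, and then use \eqref{interp} with $n=n_1$. For $k\le\sqrt s$ and either choice of $u$, this gives
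\begin{equation}\label{repl}
\|u(\eta)-u(\eta\oplus_k\eta')\|_2\le C\,\Xi\,\big(\mathsf d\,s^{a/16}/k+s^{-1}\big).
\end{equation}
Apply \eqref{conc} and \eqref{repl} to $\zeta,\zeta'$ with $k=s^{1/2-a/4}$. The error is $O(\Xi s^{-3a/16})$. So it suffices to bound $u_{t-s}(\eta)-u_{t-s}(\eta')$ for deterministic $\eta,\eta'$ that agree beyond this $k$.

This difference is $\E[u(\eta_s)-u(\eta'_s)]$, where $u=u_{t-2s}$ and the two runs use the same clocks. Let $\eta''_s$ be a third run from $\eta$. It shares their clocks to the right of $n_1/2$ and uses independent randomness elsewhere. Put $k'=s^{1/2-a/8}$. By \eqref{tail}, \eqref{conc} and \eqref{repl}, replacing $\eta_s$ and $\eta'_s$ by $\eta_s\oplus_{k'}\eta''_s$ and $\eta'_s\oplus_{k'}\eta''_s$ costs $O(\Xi s^{-a/16})$.

Outside an event of probability $O(s^{-2})$, the first $k'$ spins of $\eta_s$ and $\eta'_s$ agree with those of the runs in which the bond at $n_1/2$ is removed. Those spins are independent of $\eta''_s$. So we may freeze $\eta''_s$ and apply \eqref{mix} to $g=u(\,\cdot\oplus_{k'}\eta''_s)$, which satisfies $[g]_{k'}\le C\Xi\log s$. This gives $O(\Xi s^{-a^2/4}\log s)$ and proves \eqref{key}.

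Finally, let $n$ be finite. The proofs of Lemmas \ref{flip} and \ref{swap} apply to $P^{(n)}$, with its own reading probabilities and kernel. Up to time $T$, the process can be coupled with the half-line process so that spins and hidden sets agree on $[1,n/2]$, outside an event of probability $C_Te^{-n}$. A label started beyond $n/4$ is read by time $T$ with at most that probability. So \eqref{crude} holds for large $n$. In the case $t\ge8s$ we have $x,n_1\le T$. The estimates above therefore change by amounts that vanish as $n\to\infty$, and the same choices of $A$ and $x_0$ work.
\end{proof}

\subsection{Construction of the corrector}
For $\vartheta\in(0,1]$, let $u=u_\vartheta=\int_0^\infty e^{-\vartheta t}P_t\eta_1\,dt$. All constants below are uniform in $\vartheta$. Given a small $\chi\le\frac12$, Lemma \ref{contract} provides $t_0$ such that
\begin{equation}\label{DS}
\max_{y\le m}\|\partial_yP^{(n)}_{t_0}v\|\le\chi\sup_x\|\partial_xv\|\qquad\text{for all large }n\le\infty .
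\end{equation}
A label outside the window has no effect on the other spins. So for $x>z\ge m$,
\begin{equation}\label{harm}
\partial_xu(\eta)=\E\big[e^{-\vartheta\tau}\partial_zu(\eta_\tau)\big],
\end{equation}
where $\tau$ is the time at which the label from $x$ reaches $z$. In particular, $\sup_x\|\partial_xu\|$ is attained in the window. We also have
\begin{equation}\label{res}
u=e^{-\vartheta t_0}P_{t_0}u+\int_0^{t_0}e^{-\vartheta t}P_t\eta_1\,dt .
\end{equation}
Together with \eqref{DS}, this gives $\sup_x\|\partial_xu\|\le2t_0$.

Next we bound $\mathsf a(y,z)=\|\partial_y\partial_zu\|$ for $y\ne z$. Put $p=19/10$ and
\[
\mathcal B=\sup\{z^p\mathsf a(y,z):\ y\le m,\ z>y\}.
\]
This is finite for each $\vartheta$, by \eqref{harm}. In polar coordinates $(\mathsf r,\phi)$ on the closed positive quadrant, let $\Psi=\mathsf r^{-p}\cos(\frac{39}{20}(\phi-\frac\pi4))$. It is symmetric and comparable to $\mathsf r^{-p}$. Its Laplacian is at most $-c\mathsf r^{-p-2}$, and its mixed derivative on the diagonal is at least $c\mathsf r^{-p-2}$.

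On symmetric functions $f$, the generator of two labels equals that of two independent walks, minus $\frac12[f(y,y)+f(y+1,y+1)-2f(y,y+1)]$ when the labels are at $y$ and $y+1$. So for a large constant $k$, the function $\Psi(y+k,z+k)$ is superharmonic for two labels outside the window. Stop when one label reaches $m$, and argue as for \eqref{harm}. We get
\begin{equation}\label{two}
\mathsf a(y,z)\le C\mathcal B\,(y+z)^{-p}\qquad\text{for all }y\ne z,
\end{equation}
where $C$ does not depend on $\chi$.

Now let $y\le m$, let $z$ be large, and apply $\partial_y\partial_z$ to \eqref{res}. The integral contributes $O(e^{-cz})$. Outside an event of probability $O(e^{-cz})$, some bond $(n,n+1)$ with $z/4\le n\le z/2$ is silent until time $t_0$. That event contributes $O(e^{-c'z})$, because $u$ has bounded gradient and the number of discrepancies has bounded second moment.

Condition on the largest such $n$ and on all clocks to its right. The spins on $[1,n]$ then evolve by $P^{(n)}$, and the label from $z$ ends at a known site $z'>n$. Apply \eqref{DS} to $\partial_{z'}u$, viewed as a function of the first $n$ spins, and use \eqref{two}. This gives
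\[
\mathsf a(y,z)\le C\chi\mathcal Bz^{-p}+C_{t_0}e^{-c'z}.
\]
Choosing $\chi$ with $C\chi\le\frac12$, we conclude that $\mathcal B\le C$. Hence
\begin{equation}\label{osc}
\osc\partial_zu\le2\sum_{y\ne z}\mathsf a(y,z)\le Cz^{-9/10}.
\end{equation}

By \eqref{two} and Arzel\`a--Ascoli, there is a sequence $\vartheta\to0$ along which each $\partial_xu_\vartheta$ converges uniformly to a continuous function $g_x$. By \eqref{harm}, the range of $g_x$ lies in the convex hull of the range of $g_z$ whenever $x>z\ge m$. With \eqref{osc}, this gives a constant $\kappa$ such that $\|g_x-\kappa\|\le Cx^{-9/10}$.

On $\Omega_+$, let $u_0$ be the limit of $u_\vartheta-u_\vartheta(+,+,\dots)$, and put
\[
w=u_0-\kappa\sum_x(\eta_x-1).
\]
Then $\partial_xw=g_x-\kappa$. To bound $\nabla_xw=\nabla_xu_0$, apply the coupling of Lemma \ref{swap} to $u_\vartheta$ without a time limit, and let $\vartheta\to0$. The two discrepancies exit before annihilation with probability $O(1/x)$. In that case their total effect is $\pm2(g_y-g_{y'})$, evaluated at suitable configurations, with $y,y'\ge x/2$. So $\|\nabla_xw\|\le Cx^{-19/10}$.

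Finally, $\L u_\vartheta=\vartheta u_\vartheta-\eta_1$, and $\vartheta u_\vartheta\to\sigma$ by Theorem \ref{erg}. On $\Omega_+$ the generator is a finite sum of differences, so $\L u_0=\sigma-\eta_1$. Since $\L\sum_x(\eta_x-1)=\fj$, we obtain $\L w=\sigma-\eta_1-\kappa\fj$. \qed

\appendix
\section{Random walk estimates}
A label $X$ is a simple random walk on $\{1,2,\dots\}$ reflected at $1$. For every $q>0$ and $t\ge1$, the exponential martingale gives
\begin{equation}\label{tail}
\P\Big(\sup_{s\le t}|X_s-X_0|\ge z\Big)\le C_qe^{-qz/\sqrt t}.
\end{equation}
The walk killed at rate $R$ on $[1,m]$ satisfies
\begin{equation}\label{killed}
p_t(x,y)\le C_q\,xy\,t^{-3/2}e^{-q|x-y|/\sqrt t},\qquad\int_0^\infty p_s(x,y)\,ds\le Cy .
\end{equation}
Indeed, $p_t$ is symmetric and is bounded by the reflected kernel, which is at most $C_qt^{-1/2}e^{-q|x-y|/\sqrt t}$. By gambler's ruin, the walk survives to time $t/3$, or reaches $\sqrt t$, with probability at most $Cx/\sqrt t$. If $x,y\le2\sqrt t$, split time into three equal parts. If $x\le\sqrt t$ and $y>2\sqrt t$, restart at $\sqrt t$; the reverse case follows by symmetry. If $x,y>\sqrt t$, use the reflected kernel. The Green function bound also follows from gambler's ruin.

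For the Neumann kernel on $\{0,\dots,N\}$ and $1\le t\le2N^2$, the method of images gives
\begin{equation}\label{neu}
\mathsf h_t(x,y)\le C_qt^{-1/2}e^{-q|x-y|/\sqrt t},\quad
|\mathsf h_t(x,y)-\mathsf h_t(x',y)|\le Ct^{-1}|x-x'|,\quad
|\partial_t\mathsf h_t(x,y)|\le Ct^{-3/2}.
\end{equation}

\end{document}
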